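\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Pos}{\mathrm{Sym}_{>0}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Sharp Gaussian logarithmic Brunn--Minkowski inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milman--Nakamura--Tsuji and Ammari found the best constant $C$ in the inequality
$\prod_i\gamma_{\Sigma_i}(K_i)^{\theta_i}\le C\gamma_\Gamma(\sum_i\theta_iK_i)$
for centered convex sets. We replace the Minkowski sum by the smaller logarithmic sum and insert an arbitrary log-concave weight, keeping the same constant. For two sets we do this for all covariances with $C=1$, that is, whenever
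$$\Gamma u\cdot u\le(\Sigma_1u\cdot u)^{\theta_1}(\Sigma_2u\cdot u)^{\theta_2}\quad\forall u\in\R^n,$$
as well as under the dual condition, and for all covariances in the plane. The resulting inequality contains both the logarithmic Brunn--Minkowski inequality and the Gaussian correlation inequality. For any number of sets, we prove it under a trace condition which is weaker than the Karcher mean condition. We also show that it fails for three sets in the plane if no condition is imposed. Finally, we extend the sharp inequality for Minkowski sums to sets with arbitrary barycenters, for all covariances.
\end{abstract}
\maketitle

\section{Introduction}

In its multiplicative form, the Brunn--Minkowski inequality reads $|\sum_i\theta_iK_i|\ge\prod_i|K_i|^{\theta_i}$. Here $\theta$ belongs to the set $\Delta_I^\circ$ of vectors with $I\ge2$ positive entries of sum one. If the sets $K_i\subset\R^n$ are convex neighborhoods of the origin, with support functions $h_{K_i}$, their \emph{logarithmic sum} is
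$$K_\theta=\Big\{x\in\R^n:\ x\cdot u\le\prod_{i=1}^Ih_{K_i}(u)^{\theta_i}\quad\forall u\in\mathbb S^{n-1}\Big\}.$$
It lies in the closure of $\sum_i\theta_iK_i$. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured that it may replace the Minkowski sum when the sets are symmetric. A proof was recently given by OpenAI \cite{OpenAI}, and Liu, Sun and Xiong \cite{LSX} extended it to bodies with centroid at the origin.

For the Gaussian measure, symmetry leads to the (B)-theorem \cite{CFM}, the dimensional Brunn--Minkowski inequality \cite{EM} and the correlation inequality \cite{Royen}. The first two have a common generalization involving several covariances. Write $\gamma_\Sigma$ for the centered Gaussian measure with covariance $\Sigma\in\Pos(n)$, and also for its density. Write $\Sigma_E$ for the compression of $\Sigma$ to a subspace $E$. Given $\Gamma,\Sigma_i\in\Pos(n)$ and $\theta,\lambda\in\Delta_I^\circ$, set
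\begin{equation}\label{constant}
C_\theta(\Gamma)=\max_{E\subset\R^n}\bigg[\frac{\det\Gamma_E}{\prod_i(\det(\Sigma_i)_E)^{\theta_i}}\bigg]^{1/2},\qquad r=\prod_{i=1}^I\Big(\frac{\lambda_i}{\theta_i}\Big)^{\theta_i}\le1,
\end{equation}
where $E=\{0\}$ contributes $1$. Ammari \cite[Theorem 1.1]{Ammari}, and independently Milman, Nakamura and Tsuji \cite{MNT2} for $I=2$, proved that
\begin{equation}\label{known}
\prod_{i=1}^I\gamma_{\Sigma_i}(K_i)^{\theta_i}\le C_\theta(r^{-2}\Gamma)\,\gamma_\Gamma\Big(\sum_{i=1}^I\lambda_iK_i\Big)
\end{equation}
whenever each $K_i$ is convex with $\gamma_{\Sigma_i}$-barycenter zero. The constant is optimal. Both proofs rest on the Forward-Reverse Brascamp--Lieb inequality of \cite{MNT1}.

These results suggest two questions.
\begin{itemize}
\item[(i)] Does \eqref{known} hold, with the same constant, for the logarithmic sum and with a log-concave weight?
\item[(ii)] Can the centering assumption be removed?
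\end{itemize}
The closure of $\sum_i\lambda_iK_i$ contains $rK_\theta$, and $\gamma_\Gamma(rK_\theta)=\gamma_{r^{-2}\Gamma}(K_\theta)$. Hence the logarithmic inequality for $\lambda=\theta$ and covariance $r^{-2}\Gamma$ implies \eqref{known}, and we take $\lambda=\theta$ in (i).

\subsection{Logarithmic sums, weights and covariances}
A \emph{weight} is a log-concave function $w:\R^n\to[0,\infty)$ which is positive near the origin. Following the treatment of volume in \cite{LSX}, we define
$$Z^w_\Sigma(K)=\inf_{y\in\R^n}\int_Ke^{y\cdot x}w(x)\,d\gamma_\Sigma(x),$$
and we omit $w$ when $w=1$. Then $Z^w_\Sigma(K)\le\int_Kw\,d\gamma_\Sigma$, with equality if $K$ has barycenter zero for $w\,d\gamma_\Sigma$. We study the inequality
\begin{equation}\label{main}
\prod_{i=1}^IZ^w_{\Sigma_i}(K_i)^{\theta_i}\le C_\theta(\Gamma)\,Z^w_\Gamma(K_\theta),
\end{equation}
required for all weights $w$ and all convex neighborhoods $K_i$ of the origin. For centered sets and $w=1$ it gives $\prod_i\gamma_{\Sigma_i}(K_i)^{\theta_i}\le C_\theta(\Gamma)\gamma_\Gamma(K_\theta)$. No smaller constant is possible: as in \cite{Ammari,MNT2}, take every $K_i$ equal to $\{|P_Ex|\le\varepsilon\}$ and let $\varepsilon\to0$.

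\begin{theorem}\label{two}
Let $I=2$. Then \eqref{main} holds in each of the following cases.
\begin{itemize}
\item[(a)] $\Gamma u\cdot u\le(\Sigma_1u\cdot u)^{\theta_1}(\Sigma_2u\cdot u)^{\theta_2}$ for all $u\in\R^n$. This is equivalent to $C_\theta(\Gamma)=1$.
\item[(b)] The same condition holds for $\Gamma^{-1},\Sigma_1^{-1},\Sigma_2^{-1}$. This is equivalent to the maximum in \eqref{constant} being attained at $E=\R^n$.
\item[(c)] $n=2$, and the covariances are arbitrary.
\end{itemize}
\end{theorem}

In particular, the condition in (a) is necessary and sufficient for the logarithmic inequality with constant one.

\begin{remark}\label{GCI}
Part (a) contains the Gaussian correlation inequality. Split $\R^n=\R^{n_1}\oplus\R^{n_2}$, let $\Gamma_0=\Gamma_{11}\oplus\Gamma_{22}$ be the block-diagonal part of $\Gamma$, and put
$$D=sI_{n_1}\oplus s^{-1}I_{n_2},\qquad\Sigma_1=D\Gamma_0D,\qquad\Sigma_2=D^{-1}\Gamma_0D^{-1},\qquad\theta=(\tfrac12,\tfrac12).$$
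If $u$ lies in one of the two factors, then $(\Sigma_1u\cdot u)^{1/2}(\Sigma_2u\cdot u)^{1/2}=\Gamma u\cdot u$. Otherwise this quantity increases to infinity with $s\ge1$. By compactness, for each $c<1$ the matrix $c\Gamma$ satisfies (a) when $s$ is large. For symmetric convex bodies $L_j\subset\R^{n_j}$, apply (a) to the sets $D^{\pm1}(L_1\times L_2)$, whose logarithmic sum lies in $L_1\times L_2$. Letting $c\to1$ gives
$$\gamma_\Gamma(L_1\times L_2)\ge\gamma_{\Gamma_{11}}(L_1)\gamma_{\Gamma_{22}}(L_2).$$
The matrix geometric mean of $\Sigma_1$ and $\Sigma_2$ is $\Gamma_0$. So (a) is strictly weaker than the geometric mean condition used in \cite{Ammari,MNT2}.
\end{remark}

For more sets, let $\mathcal O_\theta$ denote the Karcher mean, that is, the barycenter for the affine-invariant metric on $\Pos(n)$. We say that $(\Gamma;\Sigma_1,\dots,\Sigma_I)$ satisfies the \emph{trace condition} if
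\begin{equation}\label{trace}
\tr\big(\Gamma\,\mathcal O_\theta(A_1,\dots,A_I)\big)\le\sum_{i=1}^I\theta_i\tr(\Sigma_iA_i)\qquad\forall A_1,\dots,A_I\in\Pos(n).
\end{equation}

\begin{theorem}\label{many}
Let $I\ge2$. Then \eqref{main} holds in each of the following cases.
\begin{itemize}
\item[(a)] $(\Gamma;\Sigma_i)$ satisfies \eqref{trace}, as happens when $\Gamma\le\mathcal O_\theta(\Sigma_1,\dots,\Sigma_I)$. Here $C_\theta(\Gamma)=1$.
\item[(b)] $(\Gamma^{-1};\Sigma_i^{-1})$ satisfies \eqref{trace}. Here $C_\theta(\Gamma)^2=\det\Gamma/\prod_i(\det\Sigma_i)^{\theta_i}$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $p\in(0,1]$ and suppose that $(r^{2/p-2}\Gamma;\Sigma_i)$ satisfies \eqref{trace}. Then
$$Z^w_\Gamma\Big(\sum_i\lambda_iK_i\Big)\ge Z^w_\Gamma(rK_\theta)\ge r^nZ^w_\Gamma(K_\theta)\ge r^{n/p}\prod_iZ^w_{\Sigma_i}(K_i)^{\theta_i}.$$
The second step is the scaling argument of \cite{LMNZ}: after multiplication by a suitable $e^{y\cdot x}$, the density $w\gamma_\Gamma$ decreases along rays. The third uses $\gamma_\Gamma\ge r^{n/p-n}\gamma_{r^{2/p-2}\Gamma}$. Thus \cite[Theorem 1.3]{Ammari} holds under a weaker hypothesis, for a smaller set, and with any weight.
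\end{remark}

In full generality, the answer to (i) is negative. In the plane, the dividing line is exactly between two and three sets.

\begin{theorem}\label{counter}
For $n=2$ and $\theta=(\frac12,\frac14,\frac14)$, there are covariances and symmetric rectangles $K_1,K_2,K_3$ such that $\prod_i\gamma_{\Sigma_i}(K_i)^{\theta_i}>C_\theta(\Gamma)\gamma_\Gamma(K_\theta)$.
\end{theorem}

We do not know whether \eqref{main} holds for two sets when $n\ge3$ and the maximum in \eqref{constant} is attained only at nonzero proper subspaces. Question (ii), on the other hand, has an answer for all covariances.

\begin{theorem}\label{uncentered}
Let $K_i\subset\R^n$ be Borel sets of positive measure, with $\gamma_{\Sigma_i}$-barycenters $b_i$. Let $b=\sum_i\lambda_ib_i$, and let $K$ be a convex set containing $\sum_i\lambda_iK_i$. Then
$$\prod_{i=1}^I\Big(e^{\frac12\Sigma_i^{-1}b_i\cdot b_i}\gamma_{\Sigma_i}(K_i)\Big)^{\theta_i}\le C_\theta(r^{-2}\Gamma)\,e^{\frac12\Gamma^{-1}b\cdot b}\gamma_\Gamma(K).$$
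\end{theorem}

This contains \eqref{known}. For equal covariances, optimizing over $\theta$ gives \cite[Theorem 1.5]{Ammari}.

Let us indicate what we take from earlier work. For equal covariances, \eqref{main} is a weighted form of the results of \cite{OpenAI,LSX}. The moment coordinates of Section \ref{sec:local}, the test functions used there and the case $J=0$ of the tensor computation come from \cite{OpenAI}, and their use without symmetry comes from \cite{LSX}. The passage to weights follows the idea of Saroglou \cite{Saroglou}. There are three new ingredients: a skew-symmetric term in the tensor estimate, a convexity property in the covariance, and an argument which combines the two. The convexity comes from the Hodge--Riemann relations of degree two; see \cite{vH,HI} for other uses of these relations in convex geometry.

\subsection{Structure of the paper}
Section \ref{sec:local} proves an upper bound on second derivatives of $\log Z$, and Section \ref{sec:convex} proves the convexity property. Section \ref{sec:proof} deduces Theorems \ref{two} and \ref{many}. The last two sections prove Theorems \ref{counter} and \ref{uncentered}.

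\section{A differential inequality}\label{sec:local}

We say that a $C^2$ function $\Theta$ on $\R^m\times\Pos(n)$ satisfies \eqref{D} if, for all $(\eta,\Sigma)$, all $a\in\R^m$ and all real $n\times n$ matrices $N$,
\begin{equation}\label{D}\tag{D}
\frac{d^2}{dt^2}\Big|_{t=0}\Theta\big(\eta+ta,\ \Sigma+t(N\Sigma+\Sigma N^T)+2t^2N\Sigma N^T\big)\le0.
\end{equation}
This property is invariant under the substitutions $\Sigma\mapsto L\Sigma L^T$ with $L$ invertible. If $N\Sigma$ is symmetric, the curve is a geodesic to second order. We need all $N$.

\begin{proposition}\label{local}
Let $U_1,\dots,U_m$ be smooth convex functions on $\R^n$ with bounded Hessians, and let $U_\eta(x)=\sum_lU_l(e^{-\eta_l}x)$. Then both
$$G(\eta,\Sigma)=\log\inf_y\int e^{y\cdot x-U_\eta}\,d\gamma_\Sigma\quad\text{and}\quad\widetilde G(\eta,P)=\log\inf_y\int e^{y\cdot x-U_\eta-\frac12Px\cdot x}\,dx$$
satisfy \eqref{D}.
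\end{proposition}

These functions are $C^2$, since the minimum in $y$ is attained and nondegenerate.

\subsection{Moment coordinates}
Let $\mu=e^{-V}dx$ be a centered probability measure, with $V$ smooth and $I_n\le\nabla^2V\le\Lambda I_n$. The next lemma belongs to the theory of moment measures \cite{CK,Klartag,Fathi}. We include a proof because the exact upper bound matters.

\begin{lemma}
There is a smooth function $\varphi$ with $\Lambda^{-1}I_n\le D^2\varphi\le I_n$ whose gradient pushes $e^{-\varphi}dz$ forward to $\mu$.
\end{lemma}

\begin{proof}
The $C^{1,1}$ functions with these Hessian bounds and with $\varphi(0)=0$, $D\varphi(0)=0$ form a compact convex subset $\mathcal X$ of $C^1_{\rm loc}$. For $\varphi\in\mathcal X$, let $D\psi$ be the Brenier map from the normalization of $e^{-\varphi}$ to $\mu$. By Caffarelli's theorem \cite{Caf2}, a Brenier map is $\sqrt{\alpha/\beta}$-Lipschitz if the source potential has Hessian at most $\alpha I_n$ and the target potential has Hessian at least $\beta I_n$. Applied to $D\psi$ and its inverse, this gives $\Lambda^{-1}I_n\le D^2\psi\le I_n$.

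If $p$ is the minimum point of $\psi$, then $\psi(\cdot+p)-\psi(p)\in\mathcal X$. This map from $\mathcal X$ to itself is continuous, by uniqueness of Brenier maps, so it has a fixed point $\varphi$. Since $\mu$ is centered,
$$\int D\varphi(z-p)e^{-\varphi(z)}dz=0=\int D\varphi(z)e^{-\varphi(z)}dz.$$
Strict monotonicity of $D\varphi$ forces $p=0$. We add a constant to normalize $\varphi$. Smoothness follows from the regularity theory of Brenier maps \cite{Caf1} and Schauder estimates.
\end{proof}

We identify $z$ with $x=D\varphi(z)$ and write $\E$ for integration against $\mu$. Put
$$\tau=D^2\varphi,\qquad(\tau^{ab})=\tau^{-1},\qquad q=I_n-\tau\ge0.$$
Derivatives in $x$ are denoted by $\nabla$, and derivatives in $z$ by $\partial=\tau\nabla$. Repeated coordinate indices are summed. We write $(\nabla v)_{ij}=\nabla_jv_i$, $X:Y=\tr(XY^T)$ and $|X|_\tau^2=\tr(\tau X\tau X^T)$, and we define $|X|_q^2$ in the same way.

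The adjoints of $\nabla$ and $\partial$ are $\delta v=\nabla V\cdot v-\nabla_iv_i$ and $\partial^*v=x\cdot v-\partial_iv_i=\delta(\tau v)$. For vector fields in $H^1(\mu)$, integration by parts gives
\begin{gather}
\E\,x\cdot v=\E\,\tau:\nabla v,\label{stein}\\
\E(\delta v)^2=\E\big[\nabla^2Vv\cdot v+\tr((\nabla v)^2)\big],\qquad
\E\,\partial^*v\,\partial^*v'=\E\big[\tau v\cdot v'+\partial_jv_i\,\partial_iv'_j\big].\label{bochner}
\end{gather}
The operator
$$\A f=\partial^*\nabla f=x\cdot\nabla f-\tau:\nabla^2f=\delta(\partial f)=\nabla V\cdot\partial f-\tau^{ab}\partial_a\partial_bf$$
is the nonnegative weighted Laplacian of the complete metric $D^2\varphi$. Differentiating the equation $\log\det\tau=V(x)-\varphi$ twice in $z$ yields
\begin{equation}\label{MA}
\tau\nabla^2V\tau=\tau-\A\tau-R,\qquad R_{ij}=\tr(\tau^{-1}\partial_i\tau\,\tau^{-1}\partial_j\tau).
\end{equation}
Here $R\ge0$ and $\tr R\ge|\partial\tau|^2$. Test the trace of \eqref{MA} against $\zeta_k=(1+|x|^2)\chi(x/k)$, where $\chi$ is a cutoff function. Since $\tau$ and $\nabla^2V$ are bounded and $|\A\zeta_k|\le c(1+|x|^2)$ uniformly in $k$, we obtain $\E(1+|x|^2)\tr R<\infty$. Hence
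\begin{equation}\label{integrable}
(1+|x|)\,\partial\tau\in L^2(\mu),\qquad\A\tau\in L^1(\mu).
\end{equation}
Another cutoff then shows that, for bounded smooth matrix fields $X\in H^1(\mu)$,
\begin{equation}\label{parts}
\E\,\A\tau:X=\E\,\tau^{ab}\,\partial_a\tau:\partial_bX.
\end{equation}

\subsection{The tensor estimate with a skew-symmetric term}

\begin{lemma}\label{tensor}
Let $u\in C_c^\infty(\R^n)$ and let $J$ be a constant skew-symmetric matrix. Put $M=\nabla^2u+J$ and $B=\tau M\tau$, and let $W$ be obtained by applying $\delta$ to the rows of $B$. Then $W\in H^1(\mu)$, $\delta W=\A(\A-1)u$, and
\begin{equation}\label{tensorineq}
\E\,\nabla^2V:(B\tau^{-1}B^T)\le\E\big[\tr((\nabla W)^2)+2|J|_\tau^2+2|J|_q^2\big].
\end{equation}
\end{lemma}

\begin{proof}
The field $W$ is also obtained by applying $\partial^*$ to the rows of $\tau M$. The $i$-th row of $\tau\nabla^2u$ is $\partial_i\nabla u$, and $\partial^*\partial_i\nabla u=\partial_i(\A u-u)$. Since $\partial_k\tau_{ij}$ is totally symmetric, it follows that
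$$W=\partial(\A-1)u+\tau Jx.$$
Thus $W\in H^1(\mu)$ by \eqref{integrable}. The formula for $\delta W$ follows from $\partial^*(Jx)=0$.

The matrix $H=(\partial_jW_i)=(\nabla W)\tau$ has skew-symmetric part $\tau J\tau$. Therefore
\begin{equation}\label{square}
\tr((\nabla W)^2)+2|J|_\tau^2=|\tau^{-1/2}H\tau^{-1/2}|^2\ge2H:M-|M|_\tau^2.
\end{equation}
Integrate $H:M$ by parts and apply the second identity of \eqref{bochner} to the rows of $\tau M$ and $M$. This gives
$$\E\,H:M=\E\big[|M|_\tau^2+e_1\big],\qquad e_1=\partial_j(\tau M)_{ib}\,\partial_bM_{ij}.$$
By \eqref{MA} and \eqref{parts}, the left side of \eqref{tensorineq} equals
$$\E\big[|M|_\tau^2-e_2\big],\qquad e_2=\tau^{ab}\,\partial_a\tau:\partial_b(M\tau M^T)+R:(M\tau M^T).$$
In view of \eqref{square}, it suffices to prove that $\E[2e_1+e_2+2|J|_q^2]\ge0$.

The quantities $e_1,e_2$ are invariant under a linear change of $z$ and the dual change of $x$. To compute them at a point, we may therefore assume that $\tau=I_n$ there. Write $\tau_k=\partial_k\tau$ and $T_k=\partial_kM$. At that point, $(\tau_k)_{ij}$ and $(T_k)_{ij}$ are totally symmetric and $R=\sum_k\tau_k^2$. Using $M^T=M+2J^T$, we find
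\begin{align*}
2e_1+e_2&=\sum_k\Big[2|T_k|^2+4(\tau_kM):T_k+|\tau_kM|^2+\tr(\tau_kM\tau_kM^T)\Big]\\
&=2\sum_k\Big[\big|T_k+\tfrac12(\tau_kM+M^T\tau_k)\big|^2+\tr(\tau_kJ\tau_kJ^T)\Big].
\end{align*}
In the original coordinates, this implies $2e_1+e_2\ge2\tau^{ab}\,\partial_aq:\partial_b(JqJ^T)$. Consequently, by \eqref{parts},
$$\E\big[2e_1+e_2+2|J|_q^2\big]\ge2\,\E\,(q+\A q):(JqJ^T).$$
Now $JqJ^T\ge0$, and \eqref{MA} together with $\nabla^2V\ge I_n$ gives
$$q+\A q=I_n-2\tau+\tau\nabla^2V\tau+R\ge q^2\ge0.\qedhere$$
\end{proof}

We also need the following fact from \cite[Section 3.1]{LSX}.

\begin{lemma}\label{dense}
The closure of $\A(\A-1)C_c^\infty$ in $L^2(\mu)$ is the orthogonal complement of the affine functions.
\end{lemma}

\begin{proof}
One inclusion follows from $\A1=0$ and $\A x=x$. Conversely, let $g\in L^2(\mu)$ be orthogonal to the range. By completeness, all powers of $\A$ are essentially self-adjoint on $C_c^\infty$ \cite{Chernoff}. So there are $u_k\in C_c^\infty$ with $u_k\to g$ and $\A(\A-1)u_k\to0$ in $L^2(\mu)$. The formula for $\delta W$ with $J=0$ and two integrations by parts give $\E|\nabla^2u_k|_\tau^2=\E\,u_k\A(\A-1)u_k\to0$. Hence $g$ is affine.
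\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
After changing variables and the functions $U_l$, we may assume that $\eta=0$ and that the matrix argument is $I_n$. We also replace $a$ by $-a$. Along the curve in \eqref{D}, the function has the form $\min_y\log\int e^{y\cdot x-V_t}dx$. Let $\mu=e^{-V}dx$ be the normalization of $e^{y\cdot x-V_0}dx$ for the optimal $y$. It is centered, and $\nabla^2V=I_n+\sum_l\nabla^2U_l$.

For $G$, put $J=\frac12(N-N^T)$. For $\widetilde G$, replace $N$ by $-N^T$ and put $J=0$. In both cases, the derivatives of $V_t$ at $t=0$ are
\begin{align*}
\dot V&=\text{const}-Nx\cdot x+\sum_la_l\,x\cdot\nabla U_l,\\
\ddot V&=2|Nx|^2-4|Jx|^2+2|J|^2+\sum_la_l^2\big(x\cdot\nabla U_l+\nabla^2U_lx\cdot x\big).
\end{align*}
For $G$, this uses $(N+N^T)^2=2NN^T+2N^TN-4J^TJ$.

The second derivative in \eqref{D} equals $\E(\Pi\dot V)^2-\E\ddot V$, where $\Pi$ is the projection orthogonal to the affine functions. The linear functions are removed by the minimization in $y$. By Lemma \ref{dense}, it suffices to show that
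\begin{equation}\label{goal}
\E\big[-2f\dot V-\ddot V\big]\le\E f^2\qquad\text{for }f=\A(\A-1)u,\quad u\in C_c^\infty.
\end{equation}
Take $B$ and $W$ as in Lemma \ref{tensor}. Then $\E f\dot V=\E\,W\cdot\nabla\dot V$, and $\E\,W\cdot v=\E\,B:\nabla v$ for $v\in H^1(\mu)$.

By \eqref{stein}, the contribution of $U_l$ to the left side of \eqref{goal} is
$$-\E\,\nabla^2U_l:\big[2a_lW\otimes x+a_l^2\,x\otimes x+2a_lB+a_l^2\tau\big]\le\E\,\nabla^2U_l:\big[W\otimes W+B\tau^{-1}B^T\big].$$
The inequality holds because $\nabla^2U_l$, $(W+a_lx)\otimes(W+a_lx)$ and $(B+a_l\tau)\tau^{-1}(B+a_l\tau)^T$ are positive semidefinite.

In both cases $B:N^T=B:N-2|J|_\tau^2$. Moreover, $\E\,x\otimes x=\E\tau$. The remaining terms therefore contribute
\begin{multline*}
\E\big[2W\cdot Nx-|Nx|^2+2B:N-\tr(N\tau N^T)\big]-\E\big[4|J|_\tau^2-4\tr(J\tau J^T)+2|J|^2\big]\\
\le\E\big[|W|^2+\tr(B\tau^{-1}B^T)\big]-2\,\E\big[|J|_\tau^2+|J|_q^2\big].
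\end{multline*}
We add these bounds and apply \eqref{tensorineq}. The left side of \eqref{goal} is then at most
$\E[\nabla^2VW\cdot W+\tr((\nabla W)^2)]$, which equals $\E f^2$ by \eqref{bochner}.
\end{proof}

\section{Convexity in the covariance}\label{sec:convex}

In this section we work in $\R^m$, ordered coordinatewise, and write $F(h,\Sigma)=\gamma_\Sigma(\{x\le h\})$. We use the Hodge--Riemann relations of degree two in the following form; see also \cite[Section 3]{vH}.

\begin{theorem}[McMullen \cite{McMullen}, Timorin \cite{Timorin}]\label{HR}
Consider the sets $\{\xi\in\R^d:\xi\cdot v_j\le H_j\ \forall j\}$, with $d\ge4$ and finitely many fixed normals $v_j$. Suppose that $H^0$ gives a polytope with nonempty interior, with exactly $d$ tight inequalities at each vertex. Near $H^0$, the volume is a homogeneous polynomial $v(H)$. If $\alpha$ is a homogeneous second-order operator with constant coefficients and $\nabla(\alpha v)(H^0)=0$, then $(\alpha^2v)(H^0)\ge0$.
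\end{theorem}

\begin{lemma}\label{lower}
We have $\nabla_h^2\log F<0$. Moreover, for every $(h,\Sigma)$ and every symmetric matrix $S$, there is $b\in\R^m$ such that
$$\frac{d^2}{dt^2}\Big|_{t=0}\log F(h+tb,\Sigma+tS)\ge0.$$
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, we have $F(h,\Sigma)=\int\prod_l\Phi((h_l-x_l)/\varepsilon)\,\gamma_{\Sigma-\varepsilon^2I_m}(x)\,dx$, where $\Phi$ is the standard normal distribution function. The logarithm of the integrand has negative definite Hessian in $(h,x)$. The first claim follows from the Brascamp--Lieb bound for the Hessian of a marginal \cite[Theorem 4.2]{BL}.

Fix $\Sigma$ and let $\mathcal D=\frac12S:\nabla_h^2+b\cdot\nabla_h+\kappa$. By the first claim, the linear system
\begin{equation}\label{system}
\mathcal DF(h)=0,\qquad\nabla\mathcal DF(h)=0
\end{equation}
has a unique solution $(b,\kappa)$, which depends continuously on $h$. By the heat equation, the first two derivatives of $e^{\kappa t}F(h+tb,\Sigma+tS)$ at zero are $\mathcal DF(h)=0$ and $\mathcal D^2F(h)$. So it suffices to prove that $\mathcal D^2F(h)\ge0$ for almost every $h$.

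Choose linear forms $\ell_0,\dots,\ell_m$ with $\sum_j\ell_j=0$ and $\sum_j\ell_j(x)^2=\Sigma^{-1}x\cdot x$. Let $\pi_k=\prod_j(1+\ell_j/\sqrt k)$. Let $\rho_k$ be the probability density proportional to $\pi_k^{k-1}$ on the simplex where all factors are positive. The polynomials $k(\pi_k-1)$ converge to $-\frac12\Sigma^{-1}x\cdot x$. Hence each derivative of $\pi_k^{k-1}$ of order at most four is $\pi_k^{k-5}$ times a polynomial of bounded degree with convergent coefficients. The functions $\pi_k^{k-5}$, extended by zero, are log-concave and converge to a Gaussian, so they have a common exponentially decaying bound for large $k$. It follows that the distribution functions $F_k$ of $\rho_k$ converge to $F$ in $C^4$.

Up to an affine map, $\rho_k$ is a Dirichlet density. It is therefore the image of the uniform measure on a centered simplex $\Delta$ of dimension $d=(m+1)k-1$ and volume one, under a linear map $T$. This map is obtained by adding the barycentric coordinates in groups of $k$. Thus
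$$v(z,c):=\big|\{\xi\in c\Delta:T\xi\le ch+z\}\big|=c^dF_k(h+z/c).$$
Modulo translations, which preserve volume, $(z,c)$ are linear coordinates on the space of all support numbers of this polytope. For $h$ outside countably many hyperplanes and all large $k$, Theorem \ref{HR} applies at $(z,c)=(0,1)$.

Since $\partial_z^\beta v(0,c)=c^{d-|\beta|}\partial^\beta F_k(h)$, we have
\begin{equation}\label{limit}
(d^{-1}\partial_c)^j\partial_z^\beta v(0,1)\longrightarrow\partial^\beta F(h)\qquad(j+|\beta|\le4).
\end{equation}
Put $\alpha=\frac12S:\nabla_z^2+d^{-1}\partial_c\,b_k\cdot\nabla_z+\kappa_kd^{-2}\partial_c^2$. The equations $d^{-1}\partial_c\alpha v=0$ and $\nabla_z\alpha v=0$ at $(0,1)$ form a linear system for $(b_k,\kappa_k)$, which converges to \eqref{system} by \eqref{limit}. For large $k$ it has a solution, and $(b_k,\kappa_k)\to(b,\kappa)$. Theorem \ref{HR} and \eqref{limit} now give $0\le\alpha^2v(0,1)\to\mathcal D^2F(h)$.
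\end{proof}

\begin{proposition}\label{convex}
For every $s\in(0,\infty)^m$, the function
$$\Psi_s(\Sigma)=\sup_{h\in(0,\infty)^m}\big[\log Z_\Sigma(\{x\le h\})-s\cdot h\big]$$
is convex on $\Pos(m)$.
\end{proposition}

\begin{proof}
We center the orthant by a tilt, in the spirit of \cite{Mulgund}. Taking $y=s$ in the definition of $Z$ bounds the bracket by $\log g(h)$, where
$$g(h)=\int_{x\le h}e^{s\cdot(x-h)}d\gamma_\Sigma(x)=\int_{x\le0}e^{s\cdot x}\gamma_\Sigma(x+h)\,dx=e^{\frac12\Sigma s\cdot s-s\cdot h}F(h-\Sigma s,\Sigma).$$
The second expression shows that $g$ attains its maximum on $\R^m$. It also shows that, at a maximum point, the measure $\mathbf 1_{x\le h}e^{s\cdot x}d\gamma_\Sigma$ is centered. There we have $h>0$, and $y=s$ is optimal. Hence
$$\Psi_s(\Sigma)=\max_{h\in\R^m}\big[\log F(h,\Sigma)-s\cdot h\big]-\tfrac12\Sigma s\cdot s.$$
The maximum is nondegenerate, so it is smooth in $\Sigma$. Let $h$ attain it. Its value at $\Sigma+tS$ is at least $\log F(h+tb,\Sigma+tS)-s\cdot(h+tb)$, with equality at $t=0$. By Lemma \ref{lower}, its second derivative is nonnegative.
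\end{proof}

\section{Proof of Theorems \ref{two} and \ref{many}}\label{sec:proof}

\subsection{The trace condition}
Every geodesic of $\Pos(n)$ has the form $\sum_je^{tc_j}u_j\otimes u_j$ for some basis $(u_j)$. The space is complete, simply connected and nonpositively curved. On such spaces, and on their closed convex subsets, Jensen's inequality at barycenters holds for lower semicontinuous geodesically convex functions \cite[Theorem 6.2]{Sturm}. We also use two standard inequalities \cite{LP}: $\mathcal O_\theta(A_i)\le\sum_i\theta_iA_i$, and $L^T\mathcal O_\theta(A_i)L\le\mathcal O_\theta(L^TA_iL)$ for injective $L$.

\begin{lemma}\label{matrix}
The trace condition holds if $\Gamma\le\mathcal O_\theta(\Sigma_i)$. It also holds if $I=2$ and $\Gamma u\cdot u\le\prod_i(\Sigma_iu\cdot u)^{\theta_i}$ for all $u$. It is preserved when the map $\Sigma\mapsto L\Sigma L^T+Q$, with $L$ injective and $Q\ge0$, is applied to all the matrices.
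\end{lemma}

\begin{proof}
Along a pair of geodesics, $\tr(\Sigma A)$ is a nonnegative combination of exponentials, hence convex. Jensen's inequality gives the first claim. For the second, write $A_i=\sum_ja_{ij}u_j\otimes u_j$ for $i=1,2$. Then $\mathcal O_\theta(A_1,A_2)=\sum_ja_{1j}^{\theta_1}a_{2j}^{\theta_2}u_j\otimes u_j$, and we apply the arithmetic-geometric mean inequality to each term. The last claim follows from the two inequalities recalled above.
\end{proof}

The next lemma passes from \eqref{D} to a global inequality. We follow a random path of covariances, and use convexity to control its random endpoint.

\begin{lemma}\label{global}
Let $\Theta$ satisfy \eqref{D}, and suppose that it is convex and nonincreasing in $\Sigma$. If \eqref{trace} holds, then $\Theta(\bar\eta,\Gamma)\ge\sum_i\theta_i\Theta(\eta_i,\Sigma_i)$ for all $\eta_i\in\R^m$, where $\bar\eta=\sum_i\theta_i\eta_i$.
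\end{lemma}

\begin{proof}
Define an upper semicontinuous function on $\R^m\times\Pos(n)$ by
$$\Xi(\eta,A)=\inf_{\Sigma>0}\big[\Theta(\eta,\Sigma)+\tr(A\Sigma)\big]\in[-\infty,\infty).$$
We claim that $\Xi$ is concave along every geodesic $(\eta(t),A(t))_{0\le t\le1}$. After a congruence, $A(t)=e^{-2tN}$ with $N=\mathrm{diag}(n_j)$. Fix $t_0\in(0,1)$ and $\Sigma>0$. For $\sigma\ge0$, set
$$\Sigma(t,\sigma)_{jk}=\Sigma_{jk}\exp\Big((t-t_0)(n_j+n_k)-\frac\sigma2(n_j-n_k)^2\Big).$$
The matrix $(e^{-\sigma(n_j-n_k)^2/2})$ is positive semidefinite with unit diagonal. By the Schur product theorem, $\Sigma(t,\sigma)$ stays in a compact subset of $\Pos(n)$. Moreover, $\tr(A(t)\Sigma(t,\sigma))$ is constant, and
$$\partial_t\Sigma=N\Sigma+\Sigma N,\qquad\partial_t^2\Sigma+2\partial_\sigma\Sigma=4N\Sigma N.$$
Hence \eqref{D} says that the bounded function
$$g(t,\sigma)=\Theta\big(\eta(t),\Sigma(t,\sigma)\big)+\tr\big(A(t)\Sigma(t,\sigma)\big)$$
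satisfies $\partial_\sigma g+\frac12\partial_t^2g\le0$. Let $\beta$ be a Brownian motion started at $t_0$, and let $T$ be its exit time from $(0,1)$. By It\^o's formula and optional stopping,
$$g(t_0,0)\ge\E\,g(\beta_T,T)\ge(1-t_0)\,\Xi(\eta(0),A(0))+t_0\,\Xi(\eta(1),A(1)).$$
Taking the infimum over $\Sigma$ proves the claim.

Now let $A_i=-\nabla_\Sigma\Theta(\eta_i,\Sigma_i)\ge0$ and $\varepsilon>0$. By convexity,
$$\Xi(\eta_i,A_i+\varepsilon I_n)\ge\Theta(\eta_i,\Sigma_i)+\tr(A_i\Sigma_i).$$
Put $A=\mathcal O_\theta(A_i+\varepsilon I_n)$. Jensen's inequality, applied on a superlevel set of $\Xi$ containing these $I$ points, gives
$$\Theta(\bar\eta,\Gamma)+\tr(A\Gamma)\ge\Xi(\bar\eta,A)\ge\sum_i\theta_i\big[\Theta(\eta_i,\Sigma_i)+\tr(A_i\Sigma_i)\big].$$
It remains to apply \eqref{trace} and let $\varepsilon\to0$.
\end{proof}

\subsection{From orthants to convex sets}
We will repeatedly use the following continuity property. Suppose that $0\le f_k\le Ce^{-c|x|^2}$, that $f_k\to f$ almost everywhere, and that $f>0$ near the origin. Then
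\begin{equation}\label{cont}
\inf_y\int e^{y\cdot x}f_k\,dx\longrightarrow\inf_y\int e^{y\cdot x}f\,dx.
\end{equation}
Indeed, the integrals are convex in $y$ and converge locally uniformly to a coercive function.

\begin{proof}[Proof of Theorem \ref{many}]
We prove the inequality with the constants stated in (a) and (b). They are at most $C_\theta(\Gamma)$ by \eqref{constant}, and no smaller constant is possible, so they then equal $C_\theta(\Gamma)$. Until Step 4, let $w=1$. Fix a smooth convex $\psi:\R\to[0,\infty)$ with bounded second derivative and with zero set $(-\infty,1]$.

\smallskip
\emph{Step 1: orthants in case (a).} Let $n=m$ and $G(\eta,\Sigma)=\log Z_\Sigma(\{x\le e^\eta\})$. This is the limit as $k\to\infty$ of the functions of Proposition \ref{local} with $U_l(x)=k\psi(x_l)$. A diagonal change of variables moves the dependence on $\eta$ into $\Sigma$. The integrals then converge locally uniformly with all derivatives in $(y,\Sigma)$, and the limiting minimum in $y$ is nondegenerate. So the convergence holds in $C^2_{\rm loc}$, and $G$ satisfies \eqref{D}. In particular, $G$ is concave in $\eta$.

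We record three further properties of $G$. First,
$$\nabla_\Sigma G=\tfrac12\Sigma^{-1}(\mathrm{Cov}-\Sigma)\Sigma^{-1}\le0$$
by the Brascamp--Lieb inequality \cite{BL}, where $\mathrm{Cov}$ is the covariance of the optimally tilted measure. Second, the partial derivatives of $G$ in $\eta$ are positive, being integrals over the facets. Third, the choice $y=e^{-\eta}$ gives $G(\eta,\Sigma)\le c(\Sigma)+\sum_l\eta_l$.

Given vectors $\eta^1,\dots,\eta^I$, put $\bar\eta=\sum_i\theta_i\eta^i$ and $\nu=\nabla_\eta G(\bar\eta,\Gamma)$. For $0<\varepsilon<1$, define
$$p_\varepsilon(\eta)=\sum_l\nu_l\frac{e^{\varepsilon(\eta_l-\bar\eta_l)}-1}{\varepsilon},\qquad\Theta(\Sigma)=\max_\eta\big[G(\eta,\Sigma)-p_\varepsilon(\eta)\big].$$
The maximum exists by the third property, and it is nondegenerate since $\nabla^2p_\varepsilon>0$. Thus $\Theta$ is smooth and nonincreasing, and $\Theta(\Gamma)=G(\bar\eta,\Gamma)$.

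Let $\eta(t)$ be the maximizer along a curve $\Sigma_t$. Since the gradient in $\eta$ vanishes, the second derivative of $\Theta(\Sigma_t)$ at zero equals that of $(G-p_\varepsilon)(\eta(0)+t\eta'(0),\Sigma_t)$. Hence $\Theta$ satisfies \eqref{D}.

As a function of $h=e^\eta$, the penalty $p_\varepsilon$ is concave with positive partial derivatives. It is therefore an infimum of affine functions $s\cdot h+c_s$ with $s>0$. So $\Theta=\sup_s(\Psi_s-c_s)$ is convex, by Proposition \ref{convex}. Lemma \ref{global} now gives
$$G(\bar\eta,\Gamma)\ge\sum_i\theta_i\Theta(\Sigma_i)\ge\sum_i\theta_i\big[G(\eta^i,\Sigma_i)-p_\varepsilon(\eta^i)\big].$$
Since $\sum_i\theta_ip_\varepsilon(\eta^i)\to0$ as $\varepsilon\to0$, we obtain $G(\bar\eta,\Gamma)\ge\sum_i\theta_iG(\eta^i,\Sigma_i)$.

\smallskip
\emph{Step 2: polyhedra.} Let $L:\R^n\to\R^m$ be injective and $K(\eta)=\{Lx\le e^\eta\}$. We prove the inequality with $K(\eta^i)$ in place of $K_i$ and $K(\bar\eta)$ in place of $K_\theta$.

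In case (a), Lemma \ref{matrix} allows us to apply Step 1 after the map $\Sigma\mapsto L\Sigma L^T+\varepsilon^2I_m$. Under $\gamma_{\Sigma\oplus I_m}$, every linear form in $(x,x')$ is a linear form in $Lx+\varepsilon x'$ plus a centered Gaussian independent of $Lx+\varepsilon x'$. Hence
$$Z_{L\Sigma L^T+\varepsilon^2I_m}(\{x\le e^\eta\})=Z_{\Sigma\oplus I_m}(\{Lx+\varepsilon x'\le e^\eta\}).$$
By \eqref{cont}, this tends to $Z_\Sigma(K(\eta))$ as $\varepsilon\to0$.

In case (b), consider $\widetilde G$ with $U_l(x)=k\psi((Lx)_l)$. It is nonincreasing in $P$. It is also convex in $P$, because the logarithm of the integral is jointly convex in $(y,P)$. We apply Lemma \ref{global} to $(\Gamma^{-1};\Sigma_i^{-1})$ and let $k\to\infty$, using
$$\widetilde G(\eta,\Sigma^{-1})\longrightarrow\log Z_\Sigma(K(\eta))+\tfrac12\log\det(2\pi\Sigma).$$

\smallskip
\emph{Step 3: convex sets.} Suppose first that the $K_i$ are bounded. Let the rows of $L$ be the first $m$ terms of a dense sequence $(u_l)$ in the sphere, and let $\eta^i_l=\log h_{K_i}(u_l)$. As $m\to\infty$, $K(\eta^i)$ decreases to $\overline{K_i}$ and $K(\bar\eta)$ decreases to $K_\theta$, so \eqref{cont} applies. For unbounded sets, intersect the $K_i$ with large balls, which only decreases $K_\theta$, and use \eqref{cont} again.

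\smallskip
\emph{Step 4: weights.} For large $k$, the set
$$\Omega=\big\{(x,x')\in\R^n\times\R^k:\ |x'|\le\varepsilon\big(1+k^{-1}\log w(x)\big)\big\}$$
is a convex neighborhood of the origin. The logarithmic sum of the sets $(K_i\times\R^k)\cap\Omega$ lies in $(K_\theta\times\R^k)\cap\overline\Omega$. By Lemma \ref{matrix}, Step 3 applies to $(\Gamma\oplus I_k;\Sigma_i\oplus I_k)$, with the same constant. By symmetry, the optimal tilts have no component in $x'$. Dividing by $\varepsilon^k$ and letting $\varepsilon\to0$, we obtain the inequality for the weight $(1+k^{-1}\log w)_+^k$. This weight is at most $w$ and tends to $w$ as $k\to\infty$. Since $w$ grows at most exponentially, \eqref{cont} justifies both limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{matrix} and Theorem \ref{many}, the conditions in (a) and (b) imply \eqref{main}, with the maximum in \eqref{constant} attained at $\{0\}$ and at $\R^n$ respectively. For the converse implications, compare with lines in case (a). In case (b), compare with hyperplanes, using $\det\Sigma_{u^\perp}=(\Sigma^{-1}u\cdot u)\det\Sigma$ for $|u|=1$.

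For $n=2$, write $C_\theta(s\Gamma)^2=\max(1,s\kappa_1,s^2\kappa_2)$, where $\kappa_j$ is the largest ratio of determinants over $\dim E=j$. If neither (a) nor (b) holds, then
$$s_0:=1/\kappa_1<1<s_1:=\kappa_1/\kappa_2.$$
The matrix $s_0\Gamma$ falls under (a), the matrix $s_1\Gamma$ falls under (b), and $C_\theta(s\Gamma)^2=s\kappa_1$ on $[s_0,s_1]$. Choose $\alpha\in(0,1)$ with $s_0^{1-\alpha}s_1^\alpha=1$. Applying (a) to $(\Gamma;s_0\Gamma,s_1\Gamma)$ and two copies of $K_\theta$, we get
$$Z^w_\Gamma(K_\theta)\ge Z^w_{s_0\Gamma}(K_\theta)^{1-\alpha}Z^w_{s_1\Gamma}(K_\theta)^\alpha\ge\kappa_1^{-1/2}\prod_iZ^w_{\Sigma_i}(K_i)^{\theta_i}.\qedhere$$
\end{proof}

\section{A counterexample with three sets}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $Q=[-3,3]^2$. Let $R_t$ be the $2\times2$ matrix with unit diagonal and off-diagonal entries $\rho=\sqrt{1-e^{-t}}$, so that $\det R_t=e^{-t}$. Consider the standard Gaussian measure $\gamma_1$ conditioned on $[-3,3]$. Under it, the Hermite polynomials $x^2-1$ and $x^4-6x^2+3$ have means $-\beta$ and $-6\beta$, where $\beta=6\gamma_1(3)/\gamma_1([-3,3])\in(0,1)$. Mehler's formula gives
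$$\log\frac{\gamma_{R_t}(Q)}{\gamma_{R_0}(Q)}=\log\Big(1+\frac{\beta^2}2\rho^2+\frac{3\beta^2}2\rho^4+O(\rho^6)\Big)=\frac{\beta^2}2t+\frac{\beta^2(10-\beta^2)}8t^2+O(t^3).$$
We may therefore fix $t>0$ such that
$$c:=\frac{\gamma_{R_{2t}}(Q)^{1/2}\gamma_{R_0}(Q)^{1/2}}{\gamma_{R_t}(Q)}>1.$$
With $D=\mathrm{diag}(s,s^{-1})$ and $s\ge1$, take
$$\Gamma=R_t,\qquad(\Sigma_1,\Sigma_2,\Sigma_3)=(R_{2t},D^2,D^{-2}),\qquad(K_1,K_2,K_3)=(Q,DQ,D^{-1}Q).$$
The coordinate directions show that $K_\theta\subset Q$. Hence $\prod_i\gamma_{\Sigma_i}(K_i)^{\theta_i}\ge c\,\gamma_\Gamma(K_\theta)$ for every $s$.

On the other hand, the ratio of determinants in \eqref{constant} equals $1$ for $E=\R^2$. For the line spanned by a unit vector $u$, it equals
$$\frac{R_tu\cdot u}{(R_{2t}u\cdot u)^{1/2}\big(u_1^4+u_2^4+(s^4+s^{-4})u_1^2u_2^2\big)^{1/4}}.$$
This continuous function is $1$ on the axes, and decreases to $0$ elsewhere as $s\to\infty$. By compactness, $C_\theta(\Gamma)\to1$. So $C_\theta(\Gamma)<c$ for large $s$.
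\end{proof}

\section{Arbitrary barycenters}

Put $C=C_\theta(r^{-2}\Gamma)$. We use the functional form of \eqref{known} proved in \cite[Section 2]{Ammari}. Let $f_i$ and $f$ be log-concave with positive finite Gaussian integrals, and assume that $\int xf_i\,d\gamma_{\Sigma_i}=0$. Then
\begin{equation}\label{functional}
\prod_if_i(x_i)^{\theta_i}\le f\Big(\sum_i\lambda_ix_i\Big)\ \ \forall x_i\quad\Longrightarrow\quad\prod_i\Big(\int f_i\,d\gamma_{\Sigma_i}\Big)^{\theta_i}\le C\int f\,d\gamma_\Gamma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{uncentered}]
We first show that convex neighborhoods $L_i$ of the origin satisfy
\begin{equation}\label{Zsum}
\prod_iZ_{\Sigma_i}(L_i)^{\theta_i}\le C\,Z_\Gamma(L),\qquad L=\sum_i\lambda_iL_i.
\end{equation}
By \eqref{cont}, we may assume that they are bounded. Let $y$ be optimal for $Z_\Gamma(L)$, put $y_i=\lambda_iy/\theta_i$, and define
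$$g(a)=\int_Le^{y\cdot x}\gamma_\Gamma(x+a)\,dx,\qquad g_i(a)=\int_{L_i}e^{y_i\cdot x}\gamma_{\Sigma_i}(x+a)\,dx.$$
The function $g$ is log-concave and $\nabla g(0)=0$, so $g\le g(0)=Z_\Gamma(L)$. Let $a_i$ maximize $g_i$. Then $f_i(x)=e^{y_i\cdot(x-a_i)}\mathbf 1_{L_i}(x-a_i)$ is centered for $\gamma_{\Sigma_i}$. With $a=\sum_i\lambda_ia_i$, the hypothesis of \eqref{functional} holds for $f(x)=e^{y\cdot(x-a)}\mathbf 1_L(x-a)$. Therefore
$$\prod_iZ_{\Sigma_i}(L_i)^{\theta_i}\le\prod_ig_i(0)^{\theta_i}\le\prod_ig_i(a_i)^{\theta_i}\le Cg(a)\le C\,Z_\Gamma(L),$$
which is \eqref{Zsum}.

For any Borel set $A$ of positive measure and any $v\in\R^n$, the tilt $y=-\Sigma^{-1}v$ shows that
$$Z_\Sigma(A-v)\le e^{\frac12\Sigma^{-1}v\cdot v}\gamma_\Sigma(A).$$
Equality holds when $v$ is the $\gamma_\Sigma$-barycenter of $A$, since the tilted measure is then centered. Now apply \eqref{Zsum} to the sets $L_i=\mathrm{conv}(K_i-b_i)$. They are neighborhoods of the origin, they contain $K_i-b_i$, and $\sum_i\lambda_iL_i\subset K-b$. The theorem follows from the monotonicity of $Z$.
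\end{proof}

\end{document}
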